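\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand\phi\varphi
\newcommand\eps{\varepsilon}
\newcommand\Ree{\operatorname{Re}}
\newcommand\U{\mathbb U}
\newcommand\cP{\mathcal P}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\fM{\mathfrak M}
\newcommand\cond{\mathfrak f}
\newcommand\one{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Sharp mean values and the distribution of $\sigma(n)$]{Sharp mean value estimates for multiplicative functions and the exact range of equidistribution of the sum of divisors}
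\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N37; Secondary 11A25, 11N36, 11N64, 11N69}
\keywords{multiplicative function, mean values, weak equidistribution, sum of divisors}

\begin{document}

\begin{abstract}
Let $f$ be a multiplicative function bounded by $1$ whose values at the primes exceeding $y$ have average $\varrho$, up to a prescribed discrepancy. We replace the upper bounds of Pollack and Singha Roy for $\sum_{n\le x}f(n)$ by an asymptotic formula valid for all $2\le y\le x$, and we show that its dependence on the discrepancy is best possible for every $\varrho$. As an application, we determine how far the weak equidistribution of $\sigma(n)$ to odd moduli extends. It holds uniformly for odd $q\le Q(x)$ if and only if
$c_*\log\log x/\log\log Q-\log\log\log x\to\infty$, where $c_*=0.741\ldots$. The previously known range was $q\le(\log x)^K$.
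\end{abstract}
\maketitle

\section{Introduction}
There are two standard tools for estimating the mean value of a multiplicative function. Hal\'asz's theorem \cite{Hal} applies to every function with values in the closed unit disk $\U$, while the Landau--Selberg--Delange method \cite[Chapter II.5]{Ten} gives asymptotic expansions when the values at primes have a well-behaved average. Granville and Koukoulopoulos \cite{GK} and de la Bret\`eche and Tenenbaum \cite{BT} have relaxed the hypotheses of the latter method considerably. In problems with a growing modulus, however, the function changes with $x$, and its average at the primes is under control only beyond a point $y$ which also grows with $x$.

A hypothesis suited to this situation was introduced by Pollack and Singha Roy \cite{PSR}. Given $2\le y\le x$, $\varrho\in\U$ and $\eps>0$, we call a multiplicative function $f\colon\mathbb N\to\U$ \textsf{admissible} if
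\begin{equation}\label{eq:hyp}
\Big|\sum_{y<p\le Y}(f(p)-\varrho)\Big|\le\eps Y\qquad(y\le Y\le x).
\end{equation}
Put $\cP\coloneqq\exp(\sum_{p\le y}|f(p)|/p)$, and let $\Psi(x,z)$ count the $z$-smooth integers up to $x$. For $\eps\ge1/y$, $z<x$ and $e^{11/2}\le y\le z^{1/(18\log\log z)^2}$, Singha Roy \cite[Theorem 1.1]{SR} proves that
\begin{equation}\label{eq:old}
\sum_{n\le x}f(n)\ll\frac{|\varrho|x\cP}{\log z}\Big(\frac{\log z}{\log y}\Big)^{\Ree\varrho}+\frac{x\cP(\log y)^{1+|\varrho|}}{(\log z)^{2-\Ree\varrho}}+\Psi(x,z)+\eps x(\log x)^2.
\end{equation}
(Our $\eps$ corresponds to his $M(\mathcal E(y)+1/y)$.) The bound of \cite[Theorem 1.1]{PSR} lacks the second term, but has the exponent $|\varrho|$ in place of $\Ree\varrho$. Our first theorem is an asymptotic formula which contains both bounds. To state it, we set
\[
u\coloneqq\frac{\log x}{\log y},\qquad\eta\coloneqq\eps\log x,\qquad\kappa\coloneqq|\varrho(1+\varrho)|,\qquad\theta\coloneqq\max\{\Ree\varrho,0\},
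\]
\[
B(u)\coloneqq1+\kappa\int_1^uv^{\Ree\varrho-1}\,dv,\qquad\cG\coloneqq1+\Big(\frac u{1+\eta}\Big)^{\theta},\qquad\cR\coloneqq\eta\,\cG+\min\{1,\eta\}B(u).
\]

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that, uniformly for $2\le y\le x$, $\varrho\in\U$, $\eps\ge1/y$ and admissible $f$,
\begin{multline*}
\sum_{\substack{n\le x\\P^+(n)>y}}f(n)=\frac{x(\log x)^{\varrho-1}}{\Gamma(\varrho)}\prod_{p\le y}\Big(1-\frac1p\Big)^{\varrho}\Big(\sum_{k\ge0}\frac{f(p^k)}{p^k}\Big)\\+O\Big(\frac{x\cP}{\log x}\big(\kappa u^{\Ree\varrho-1}+|\varrho|e^{-cu}+\cR\big)\Big).
\end{multline*}
Moreover,
\begin{equation}\label{eq:upper}
\sum_{n\le x}f(n)\ll\frac{x\cP}{\log x}\big(\kappa u^{\Ree\varrho}+e^{-cu}+\cR\big).
\end{equation}
\end{thm}

Since $\cR\ll\eta u$ and $\cP\ll\log y$, even a crude use of the first assertion gives
\[
\sum_{n\le x}f(n)\ll\frac{|\varrho|x\cP}{\log x}\,u^{\Ree\varrho}+\Psi(x,y)+\eps x\log x.
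\]
Thus the parameter $z$, the restriction on $y$ and the second term of \eqref{eq:old} can all be discarded. When $\eps\le1/\log x$, the last term of \eqref{eq:old} is in fact replaced by $\eps x\cP B(u)$, and $B(u)$ is bounded for fixed $\varrho$ with $\Ree\varrho<0$. Some lower bound on $\eps$ is needed in the theorem, because \eqref{eq:hyp} does not see the values $f(p^2)$. The next result shows that $\cR$ is the true cost of the discrepancy, for all $\eps$ from $1/y$ up to the size at which \eqref{eq:hyp} loses its content.

\begin{thm}\label{thm:sharp}
Let $\fM$ be the supremum of $x^{-1}|\sum_{n\le x}f(n)|$ over all admissible $f$. Uniformly for $2\le y\le x$, $\varrho\in\U$ and $1/y\le\eps\le1/\log y$, we have
\[
\fM+e^{-cu}\asymp\kappa u^{\Ree\varrho-1}+\frac{\cR}u+e^{-cu}.
\]
\end{thm}

For large $u$ this gives the exact order of $\fM$, unless $\kappa$ and $\eps\log y$ are both below $e^{-cu/2}$. In that case $\fM$ is exponentially small, and we do not determine its precise size.

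We now turn to the sum-of-divisors function. Let $N(x;q,a)$ count the $n\le x$ with $\sigma(n)\equiv a\pmod q$, let $N(x;q)$ count those with $(\sigma(n),q)=1$, and put
\[
\Delta(x;q)\coloneqq\max_{(a,q)=1}\Big|\frac{\phi(q)N(x;q,a)}{N(x;q)}-1\Big|,\qquad\alpha(q)\coloneqq\prod_{\ell\mid q}\Big(1-\frac1{\ell-1}\Big).
\]
In the terminology of Narkiewicz \cite{Nar}, $\sigma(n)$ is \textsf{weakly equidistributed} mod $q$ when $\Delta(x;q)\to0$. \'Sliwa \cite{Sli} showed that for fixed $q$ this happens exactly when $6\nmid q$. Uniformity for $q\le(\log x)^K$ was obtained in \cite{PSR0} for $q$ coprime to $6$, and in \cite[Theorem 1.2]{SR} for all odd $q$, in the form
\begin{equation}\label{eq:oldsigma}
\phi(q)N(x;q,a)-N(x;q)\ll_{K,\delta}x(\log x)^{-1+\alpha(q)(1/3+\delta)}\qquad(\delta>0).
\end{equation}
It is suggested there, without proof, that $1/3$ cannot be lowered. The later extension \cite{SR2} of the Landau--Selberg--Delange method to Dirichlet $L$-functions passes the Siegel--Walfisz range only with additional information on exceptional zeros. The following two theorems need no such information; in particular, they do not use the recent preprint \cite{OAI}.

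\begin{thm}\label{thm:sigma}
For large $x$ and odd $q$ with $3\le q\le\exp(\sqrt{\log x}/\log\log x)$, we have
\[
\Delta(x;q)\ll\cL^{-2\alpha(q)/3}+\cL^{-\alpha(q)}\log\log x,\qquad\text{where }\cL\coloneqq\frac{\log x}{(\log q)^2}.
\]
If $q$ is a fixed odd multiple of $15$, then $\Delta(x;q)\asymp_q(\log x)^{-2\alpha(q)/3}$ for large $x$.
\end{thm}

For $q\le(\log x)^K$, this replaces the factor $(\log x)^{\delta\alpha(q)}$ in \eqref{eq:oldsigma} by $(\log q)^2$, and it confirms that $1/3$ is optimal. The second term is negligible in that range, but it is the one that decides where equidistribution ends. Let
\[
c_*\coloneqq2e^{-\gamma}\prod_{\ell>2}\Big(1-\frac1{(\ell-1)^2}\Big)=0.741\ldots.
\]

\begin{thm}\label{thm:range}
Let $Q=Q(x)\ge3$. Then $\sigma(n)$ is weakly equidistributed mod $q$, uniformly for odd $q\le Q$, if and only if
\[
\xi\coloneqq c_*\frac{\log\log x}{\log\log Q}-\log\log\log x\longrightarrow\infty\qquad(x\to\infty).
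\]
\end{thm}

In particular, uniformity holds up to $Q=\exp((\log x)^{b/\log\log\log x})$ if $0<b<c_*$, and fails if $b\ge c_*$. At the threshold, products of two primes cause the class $1$ mod $q$ to be over-represented. We do not treat even moduli, for which see \cite{SR}.

We close with the sources of our methods. Sums of $\varrho^{\omega(n)}$ over sifted integers were estimated by Alladi \cite{All} and by Tenenbaum and Weingartner \cite{TW}. We need a version in short intervals, and we use the sieve to control the sifted zeta function, in the spirit of Koukoulopoulos \cite{Kou}. We then apply Hal\'asz's method, with Brun--Titchmarsh mean squares as in \cite{GHS}, to the \emph{difference} between $f$ and this model. Varying $f$ at the primes above $\sqrt x$, as we do for Theorem \ref{thm:sharp}, is a device familiar from the examples showing that Hal\'asz's theorem is sharp (see \cite{GS}). The treatment of $\sigma(n)$ takes from \cite{PSR,SR} the evaluation of the averages $\rho_\chi$ and the idea of removing the large primes one at a time.

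\subsection*{Notation and conventions:} The letters $p$ and $\ell$ are reserved for primes. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. Also, $\log_k$ is the $k$-fold iterated logarithm, $\log^+t=\max\{\log t,0\}$, and $U_q$ is the group of units mod $q$. Implied constants are absolute unless we say otherwise; those in Theorem \ref{thm:sigma} are ineffective, since we use Siegel's theorem. We shall often use that, for $\varrho\in\U$ and $v\ge1$,
\[
|1/\Gamma(\varrho)|\asymp\kappa,\qquad|\sin\pi\varrho|\ll\kappa,\qquad v^\theta\le B(v),
\]
the last inequality holding because $\theta\le\kappa$. In Sections 2--4 we put $L\coloneqq\log y$ and $V\coloneqq\prod_{p\le y}(1-1/p)\asymp1/L$.

\section{Uniform asymptotics for partial sums: Proof of Theorem \ref{thm:main}}
The smooth part of $n$ is handled by the following standard form of Rankin's trick.

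\begin{lem}\label{lem:smooth}
Let $x,y\ge2$, let $h\colon\mathbb N\to[0,1]$ be multiplicative, and put $\delta\coloneqq1/(4\log y)$ and $\cP_h\coloneqq\exp(\sum_{p\le y}h(p)/p)$. Then
\[
\sum_{P^+(m)\le y}\frac{h(m)}{m^{1-\delta}}\ll\cP_h\qquad\text{and}\qquad\sum_{\substack{n\le x\\P^+(n)\le y}}h(n)\ll\frac{x\cP_h}{\log x}e^{-u/4}.
\]
\end{lem}
\begin{proof}
The first bound follows from the Euler product, since $1-\delta>0.6$ and $p^\delta=1+O(\delta\log p)$ for $p\le y$. For the second, write $\log x=\log(x/n)+\sum_{p^k\parallel n}\log p^k$. For $Z\ge1$ we have
\[
\log Z+\sum_{p^k\le Z,\ p\le y}\log p^k\ll\min\{Z,y\}+Z^{1/2}\ll Z^{1-\delta}.
\]
Hence $\log x$ times the second sum is $\ll\sum_{P^+(m)\le y}h(m)(x/m)^{1-\delta}\ll xe^{-u/4}\cP_h$.
\end{proof}

The main work lies in the next proposition, which we prove in Section 3.

\begin{prop}\label{prop:rough}
There is an absolute constant $c_1\in(0,1/8]$ with the following property. Let $y$ be sufficiently large, $\eps\ge y^{-1/4}$, and $f$ admissible. Then for $y\le X\le x$ and $v\coloneqq\log X/L$,
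\[
\sum_{\substack{1<n\le X\\P^-(n)>y}}f(n)=\frac{XV^\varrho(\log X)^{\varrho-1}}{\Gamma(\varrho)}+O\Big(\frac X{\log X}\big(\kappa v^{\Ree\varrho-1}+|\varrho|e^{-c_1v}+\cR\big)\Big).
\]
\end{prop}

We first deduce the asymptotic formula of Theorem \ref{thm:main} when $y$ is large and $\eps\ge y^{-1/4}$. Sort the integers $n$ by their $y$-smooth part $m\le x/y$, and apply the proposition with $X=x/m$. With $\nu\coloneqq\log m/L$ we have $v=u-\nu\ge1$, so that $u/v\le1+\nu$ and
\[
(\log X)^{\varrho-1}=(\log x)^{\varrho-1}\big(1+O((1+\nu)^4/u)\big).
\]
As $(1+\nu)^4e^{c_1\nu}\ll e^{\nu/4}=m^\delta$, the sum in the proposition equals
\[
\frac{xV^\varrho(\log x)^{\varrho-1}}{m\,\Gamma(\varrho)}+O\Big(\frac x{m^{1-\delta}\log x}\big(\kappa u^{\Ree\varrho-1}+|\varrho|e^{-c_1u}+\cR\big)\Big).
\]
For $m>x/y$ the sum is empty and this estimate remains true, since then $u<1+\nu\ll m^\delta$. Multiplying by $f(m)$ and summing over all $y$-smooth $m$ by Lemma \ref{lem:smooth}, we obtain the desired formula.

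In general, put $y'\coloneqq y^K$ with $K\ge4$ a large absolute constant, so that $y'$ is large and $\eps\ge(y')^{-1/4}$. We claim that
\begin{equation}\label{eq:middle}
\sum_{\substack{n\le x\\y<P^+(n)\le y'}}f(n)\ll\frac{x\cP}{\log x}\big(|\varrho|e^{-u/(4K)}+\eta\big).
\end{equation}
The $n$ divisible by $P^+(n)^2$ contribute $\ll x/y\le\eps x$. The others have the form $mp$ with $\max\{y,P^+(m)\}<p\le\min\{y',x/m\}$. By \eqref{eq:hyp}, replacing $f(p)$ by $\varrho$ costs at most $2\eps x\sum_{P^+(m)\le y'}|f(m)|/m\ll\eps x\cP$. What remains is bounded by Lemma \ref{lem:smooth}, applied with $y'$ and with $h(p^k)=|f(p^k)|$ for $p\le y$ and $h(p^k)=1$ for $p>y$. This proves \eqref{eq:middle}.

If $x\le y'$ we are done, because $u\le K$ and the main term is absorbed in the error term. If $x>y'$, we apply the case already proved with $(y',2\eps)$ in place of $(y,\eps)$. This changes $u$, $\cP$ and $\cR$ by bounded factors, and it multiplies the main term by
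\[
\exp\Big(\sum_{y<p\le y'}\frac{f(p)-\varrho}p+O\Big(\frac1y\Big)\Big)=1+O(\eps L).
\]
The main term is $\ll x\cP u/\log x$ and $\eps Lu=\eta\le\cR$, so the asymptotic formula follows with $c=c_1/K$. Adding the $y$-smooth $n$ by Lemma \ref{lem:smooth} gives \eqref{eq:upper}.

\section{Proof of Proposition \ref{prop:rough}: the sieve and Hal\'asz's method}
\subsection{Setup}
In this section $y$ is large and $T\coloneqq y^{1/4}$. For $j\in\{1,2\}$, let $k_j(w)\coloneqq T^jw^{j-1}e^{-Tw}$ for $w\ge0$, and $k_j(w)\coloneqq0$ for $w<0$. Its Laplace transform is $\widehat k_j(z)=(1+z/T)^{-j}$. To a sequence $b$ we attach the local average
\[
b^{[j]}(w)\coloneqq\sum_{n\ge1}\frac{b(n)}nk_j(w-\log n),
\]
whose Laplace transform is $\widehat k_j(z)\sum_nb(n)n^{-1-z}$. We have $\int_0^We^wk_2(w)\,dw=1+O(1/T+e^{-TW/2})$ for $W\ge0$. It follows that for $X\ge T$,
\begin{equation}\label{eq:unsmooth}
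\sum_{n\le X}b(n)=\int_0^{\log X}e^wb^{[2]}(w)\,dw+O\Big(\frac XT\max_{n\le X}|b(n)|\Big).
\end{equation}
Let $\one_y$ be the indicator function of the $n>1$ with $P^-(n)>y$, and let $\zeta_y(s)\coloneqq\prod_{p>y}(1-p^{-s})^{-1}$.

\begin{lem}\label{lem:sieve}
For $w\ge0$ and $j\in\{1,2\}$, we have $\one_y^{[j]}(w)=V+O(L^{-1}e^{-w/(2L)})$ and $(\Lambda\one_y)^{[1]}(w)\ll1$.
\end{lem}
\begin{proof}
Both functions vanish for $w\le L$, so let $X\coloneqq e^w>y$. The function $t\mapsto k_j(w-\log t)/t$ is unimodal, has integral $1$, and is $O(T/X)$. Its sum over the multiples of $d$ is therefore $1/d+O(T/X)$. By the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $\sqrt X$, its sum over the $n$ with $P^-(n)>Z$ is
\[
\big(1+O(e^{-w/(2\log Z)})\big)\prod_{p\le Z}(1-1/p)+O(TX^{-1/2})\qquad(2\le Z\le\sqrt X).
\]
Here $TX^{-1/2}\le e^{-w/4}\ll L^{-1}e^{-w/(2L)}$, and this also covers the term $n=1$. Take $Z=y$ if $X\ge y^2$. If $X<y^2$, only an upper bound is claimed, and we take $Z=\sqrt X$. For the second assertion, the Brun--Titchmarsh inequality shows that $\sum\Lambda(n)\one_y(n)/n\ll1/T$ when $\log n$ runs over an interval of length $1/T$.
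\end{proof}

\begin{lem}\label{lem:zeta}
Write $z=a+it$ and $L_t\coloneqq\log\max\{y,|t|\}$. For some absolute $c_0\in(0,1/4]$, the function $\log\zeta_y(1+z)$ continues analytically to the region $a\ge-c_0/L_t$ cut along $(-\infty,0]$, where it satisfies
\begin{align*}
\log\zeta_y(1+z)&=\log^+\frac1{|z|L}+O(1)&&(|t|\le y),\\
|\log\zeta_y(1+z)|&\le\log_2|t|+O(1)&&(|t|>y).
\end{align*}
For $|z|\le c_0/L$ we have $\zeta_y(1+z)=Vz^{-1}e^{E(z)}$, with $E$ analytic and $E(z)\ll|z|L$.
\end{lem}
\begin{proof}
For $a\ge1/L_t$ we have $|\log\zeta_y(1+z)|\le\log\zeta_y(1+1/L_t)=\log(L_t/L)+O(1)$. In the classical zero-free region, $(\zeta'/\zeta)(1+z)=-1/z+O(\log(|t|+2))$; see \cite[Theorem 6.7]{MV}. The primes up to $y$ add $O(L)$, so
\[
(\zeta_y'/\zeta_y)(1+z)=-1/z+O(L_t)\qquad(-c_0/L_t\le a\le1/L_t).
\]
Integrating horizontally from $1/L_t+it$ gives the first two estimates. The same bound gives $E'(z)\ll L$, and $E(0)=0$.
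\end{proof}

\subsection{The model in short intervals}
Define $g$ by $G(s)\coloneqq\zeta_y(s)^\varrho=\sum_ng(n)n^{-s}$, so that $|g(n)|\le1$.

\begin{lem}\label{lem:model}
For $w\ge L$ and $v\coloneqq w/L$,
\[
(g\one_y)^{[2]}(w)=\frac{V^\varrho w^{\varrho-1}}{\Gamma(\varrho)}+O\Big(\frac1L\Big(\kappa v^{\Ree\varrho-2}+|\varrho|e^{-c_0v}+\frac1{Tv^2}\Big)\Big).
\]
\end{lem}
\begin{proof}
We subtract from $\zeta_y^\varrho$ its linear part, which is known by Lemma \ref{lem:sieve}. With $W(z)\coloneqq\zeta_y(1+z)^\varrho-1-\varrho(\zeta_y(1+z)-1)$, Laplace inversion gives
\[
(g\one_y)^{[2]}(w)=\varrho\one_y^{[2]}(w)+\frac1{2\pi i}\int_{\Ree z=1}W(z)\widehat k_2(z)e^{zw}\,dz.
\]
We move the contour to the curve $a=-c_0/L_t$, together with a loop around $[-c_0/L,0]$.

Where $|t|>y$, we have $W(z)\ll\log|t|$, $\widehat k_2(z)\ll T^2/t^2$ and $e^{zw}\ll(\log|t|)^2/w^2$. This part contributes $\ll T^2L^3/(yw^2)\ll1/(LTv^2)$.

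On the segment $a=-c_0/L$, $|t|\le y$, the function $\log\zeta_y(1+z)$ is bounded, and so $W(z)\ll|\varrho||\log\zeta_y(1+z)|^2$. Put
\[
H(t)\coloneqq\sup_{-c_0/L\le a\le1}|\zeta_y(1+a+it)-1|.
\]
If $H(t)\le1/2$, continuity from $a=1$ shows that $\log\zeta_y(1+z)$ is the principal logarithm. In all cases, then, $W(z)\ll|\varrho|\min\{1,H(t)\}^2$ on the segment. By Lemma \ref{lem:sieve}, the identity
\[
\Phi(z)\coloneqq(\zeta_y(1+z)-1)\widehat k_1(z)-\frac Vz=\int_0^\infty\big(\one_y^{[1]}(w')-V\big)e^{-zw'}\,dw'
\]
holds for $a>-1/(2L)$. By Plancherel's theorem, $\Phi'(a+it)$ has $L^2(dt)$-norm $\ll L^{-1}(a+1/(2L))^{-3/2}$. Now
\[
H(t)|\widehat k_1(it)|\ll\frac V{|t|}+\int_{-c_0/L}^\infty|\Phi'(a+it)|\,da,
\]
and by Minkowski's inequality the last integral has $L^2(dt)$-norm $\ll L^{-1/2}$. Treating $|t|\le1/L$ trivially, we get $\int\min\{1,H(t)\}^2|\widehat k_1(it)|^2\,dt\ll1/L$. Since $\widehat k_2=\widehat k_1^{\,2}$, the segment contributes $\ll|\varrho|e^{-c_0v}/L$.

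On the loop, the constant terms of $W$ contribute nothing. The term $-\varrho\zeta_y(1+z)$ contributes $-\varrho V$, which cancels $\varrho\one_y^{[2]}(w)$ up to $O(|\varrho|e^{-v/2}/L)$. Finally,
\[
\zeta_y(1+z)^\varrho\,\widehat k_2(z)=V^\varrho z^{-\varrho}(1+J(z)),
\]
with $J$ analytic and $J(z)\ll|z|L$. For the term $z^{-\varrho}J(z)$ we collapse the loop onto the cut. For the term $z^{-\varrho}$ we extend it to $-\infty$ along both sides of the cut, and use Hankel's formula. The result is $V^\varrho w^{\varrho-1}/\Gamma(\varrho)$, with a total error
\[
\ll|V^\varrho\sin\pi\varrho|\,L\int_0^\infty r^{1-\Ree\varrho}e^{-rw}\,dr\ll\frac{\kappa v^{\Ree\varrho-2}}L.\qedhere
\]
\end{proof}

The function $(g\one_y)^{[2]}$ vanishes on $[0,L]$, and $g^{[2]}=k_2+(g\one_y)^{[2]}$. Hence
\begin{equation}\label{eq:L1}
\int_0^{\log x}|g^{[2]}(w)|\,dw\ll B(u).
\end{equation}
Next, insert Lemma \ref{lem:model} into \eqref{eq:unsmooth} and integrate the main term by parts. Each error term of the lemma becomes increasing in $w$ when multiplied by $e^{w/2}$. So for $X\ge y$ and $v=\log X/L$,
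\begin{equation}\label{eq:modelsum}
\sum_{1<n\le X}g(n)=\frac{XV^\varrho(\log X)^{\varrho-1}}{\Gamma(\varrho)}+O\Big(\frac X{\log X}\big(\kappa v^{\Ree\varrho-1}+|\varrho|e^{-c_0v/2}\big)+\frac XT\Big).
\end{equation}

\subsection{Comparison with the model}
We may assume that $f(p)=\varrho$ for $p>x$, so that \eqref{eq:hyp} holds for all $Y\ge y$. As in \cite{GK}, it is convenient to work with
\[
F(s)\coloneqq\prod_{p>y}(1-p^{-s})^{-f(p)}=\sum_nr(n)n^{-s}.
\]
We have $|r(n)|\le1$, and $r(n)=f(n)$ for squarefree $n$ with $P^-(n)>y$. Thus $\sum_{1<n\le X}r(n)$ differs from the sum in Proposition \ref{prop:rough} by $O(X/y)$. Note that $X/y\le X/T\le\eps X\le X\cR/\log X$. By \eqref{eq:modelsum} and partial summation, the proposition will follow, with $c_1=c_0/2$, from
\begin{equation}\label{eq:goal}
\sum_{n\le X}(r(n)-g(n))\log n\ll X\cR\qquad(y\le X\le x).
\end{equation}

Put $D\coloneqq F-G$, $A\coloneqq-F'/F$ and $\cK\coloneqq A+G'/G$. Then
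\begin{equation}\label{eq:identity}
-D'=AD+\cK G.
\end{equation}
The coefficient of $\cK$ at $p^k$, for $p>y$, is $(f(p)-\varrho)\log p$. Let $\Theta(Z)$ be the sum of these coefficients up to $Z$. The terms with $k\ge2$ occur only when $Z>y^2$, and then contribute $\ll\sqrt Z\le\eps Z$. So \eqref{eq:hyp} and Chebyshev's bound give
\begin{equation}\label{eq:Theta}
\Theta(Z)\ll Z\min\{1,\eps\log Z\}.
\end{equation}

In what follows, $s=1+a+it$ with $a_0\coloneqq1/\log x\le a\le1$, and
\[
\|\Xi\|_a^2\coloneqq\int_{-\infty}^\infty|\Xi(1+a+it)|^2\frac{dt}{1+t^2/T^2}.
\]
The coefficients of $A$ and $\cK$ are $O(\Lambda\one_y)$, and $\cK(s)/s=\int_0^\infty\Theta(e^w)e^{-sw}\,dw$. By Plancherel's theorem, Lemma \ref{lem:sieve} and \eqref{eq:Theta},
\begin{equation}\label{eq:norms}
\|A\|_a+\|\cK\|_a\ll a^{-1/2},\qquad\|\cK/s\|_a\ll a^{-1/2}\min\{1,\eps/a\}.
\end{equation}
Since $\max\{a,\eps\}\gg(1+\eta)/\log x$, Lemma \ref{lem:zeta} gives
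\begin{equation}\label{eq:G}
G(s)\ll1+(aL)^{-\theta}\ll\cG\max\{1,\eps/a\}\qquad(|t|\le y).
\end{equation}

The key pointwise estimate is that, for all real $t$,
\begin{equation}\label{eq:D}
D(s)/s\ll\eps\cG/a.
\end{equation}
To prove it, put $b\coloneqq\eps|s|$. If $b>1$, the trivial bound $D(s)\ll1/a$ suffices. So let $b\le1$, whence $|t|\le y$. By \eqref{eq:hyp} and partial summation,
\[
\log\frac{F(s)}{G(s)}=\sum_{p>y}\frac{f(p)-\varrho}{p^s}+O\Big(\frac1y\Big)\ll\frac{\eps|s|}a.
\]
If $b\le a$, then $\eps\le a$, and this estimate and \eqref{eq:G} give $D(s)\ll\cG b/a$, as required. If $a<b\le1$, the same two estimates at the point $1+b+it$ show that $F$ and $G$ are $O(\cG)$ there. At $1+a'+it$ with $a\le a'\le b$, their logarithmic derivatives have modulus at most $-(\zeta'/\zeta)(1+a')=1/a'+O(1)$. Hence $F(s),G(s)\ll\cG b/a$, and \eqref{eq:D} follows.

For $|t|>y$ we have $G(s)/s\ll1/(ay)\le\eps/a$. Combining this with \eqref{eq:identity} and \eqref{eq:norms}--\eqref{eq:D}, we find that
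\[
\|D'/s\|_a\ll\frac{\eps\cG}a\|A\|_a+\cG\max\Big\{1,\frac\eps a\Big\}\|\cK/s\|_a+\frac\eps a\|\cK\|_a\ll\eps\cG a^{-3/2}.
\]
As $D(2+it)\ll1/y$, Minkowski's inequality now gives
\begin{equation}\label{eq:DL2}
\|D/s\|_{a_0}\ll\frac1y+\int_{a_0}^1\|D'/s\|_a\,da\ll\eps\cG(\log x)^{1/2}.
\end{equation}

Finally, we apply \eqref{eq:unsmooth} to the sum in \eqref{eq:goal}, at a cost of $O(X\log x/T)=O(\eta X)$, and split the integral according to \eqref{eq:identity}. By Cauchy--Schwarz, \eqref{eq:norms} and \eqref{eq:DL2}, the series $AD$ contributes
\[
\frac1{2\pi i}\int_{\Ree s=1+a_0}A(s)D(s)\widehat k_2(s-1)\frac{X^s}s\,ds\ll X\|A\|_{a_0}\|D/s\|_{a_0}\ll X\eta\,\cG.
\]
By \eqref{eq:L1} and \eqref{eq:Theta}, the series $\cK G$ contributes
\[
\int_0^{\log X}e^wg^{[2]}(w)\,\Theta(Xe^{-w})\,dw\ll X\min\{1,\eta\}B(u).
\]
This proves \eqref{eq:goal}, and with it Proposition \ref{prop:rough} and Theorem \ref{thm:main}.

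\section{Optimality of the mean value estimate: Proof of Theorem \ref{thm:sharp}}
The upper bound follows from \eqref{eq:upper}, since $\cP\ll L$. The lower bound is trivial for bounded $u$, so we assume that $u$ is large. Put $U\coloneqq u/\max\{1,\eta\}$, so that $1\le U\le y/L$. If $\eta>1$, then $B(u)-B(U)\le2uU^{\Ree\varrho-1}\le2\eta U^\theta$. Therefore
\begin{equation}\label{eq:R}
\cR\asymp\eta U^\theta+\min\{1,\eta\}B(U).
\end{equation}
We shall show that both terms are $O(u\fM)$.

\subsection{Varying the large primes}
Suppose that $f$ satisfies \eqref{eq:hyp} with $\eps/2$ in place of $\eps$. Write $S(t)\coloneqq\sum_{n\le t}f(n)$ and $I(f)\coloneqq\int_1^{\sqrt x}|S(t)|t^{-2}\,dt$, so that $I(f)\ge1/2$. We claim that
\begin{equation}\label{eq:perturb}
u\fM\gg\min\{1,\eta\}I(f)/L.
\end{equation}
Let $\tau\coloneqq\min\{1,\eta\}/16$. For $\sqrt x<p\le x$, replace $f(p)$ by $(1-\tau)f(p)\pm\tau e_p$, with the same sign for all $p$, where $|e_p|=1$ and $e_pS(x/p)=|S(x/p)|$. Both functions so obtained are admissible, because $2\tau\pi(Y)\le\eps Y/2$ for $Y\ge\sqrt x$. Their sums up to $x$ differ by $2\tau\sum_{\sqrt x<p\le x}|S(x/p)|$. The numbers $b_n\coloneqq|S(n)|-|S(n-1)|$ lie in $[-1,1]$, so the prime number theorem gives
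\[
\sum_{\sqrt x<p\le x}|S(x/p)|\log p=\sum_{n\le\sqrt x}b_n\Big(\frac xn-\sqrt x\Big)+O\Big(\frac x{\log x}\Big)=xI(f)+O\Big(\frac x{\log x}\Big).
\]
This proves \eqref{eq:perturb}.

\subsection{Two examples}
Let $f_1$ be completely multiplicative, with $f_1(p)=1$ for $p\le y$ and $f_1(p)=\varrho$ for $p>y$. The range $t\le y$ shows that $I(f_1)\gg L$. For $t=y^v\ge y$, we apply Theorem \ref{thm:main} with $(t,1/y)$ in place of $(x,\eps)$. The corresponding $\cR$ is $\ll vLB(v)/y$. Together with Lemma \ref{lem:smooth}, this gives an absolute $c_2>0$ for which
\[
|S(t)|/t\ge c_2\kappa v^{\Ree\varrho-1}-O\big(e^{-cv}+LB(v)/y\big).
\]
Let $c_3\le1/2$ be a small positive constant. If $c_3U\ge1$, integrating over $1\le v\le c_3U$ gives
\[
I(f_1)/L\ge c_2B(c_3U)-O\big(1+c_3B(c_3U)\big).
\]
For small enough $c_3$ we obtain $I(f_1)/L\gg B(c_3U)\gg B(U)$. If $c_3U<1$, the same conclusion holds because $B(U)\ll1$. By \eqref{eq:perturb},
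\begin{equation}\label{eq:first}
\min\{1,\eta\}B(U)\ll u\fM.
\end{equation}

As $U^\theta\le B(U)$, this also bounds $\eta U^\theta$ when $\eta$ is bounded. So suppose that $\eta\ge C$, where $C\ge2$ is an absolute constant to be chosen. Let $\nu=0$ if $\Ree\varrho\ge0$ and $\nu=1$ otherwise. Let $f_2$ be completely multiplicative, with $f_2(p)=\varrho$ for $y<p\le e^{8/\eps}$ and $f_2(p)=p^{i\nu}$ for all other $p$. Since $\pi(Y)\le2Y/\log Y$, it satisfies \eqref{eq:hyp} with $\eps/2$ for every $Y\ge y$. Put $a\coloneqq C/\log x\le\eps$ and $s\coloneqq1+a+i\nu$. The partial sums of $\sum_pp^{-1-i}$ are bounded, so
\[
\Big|\int_1^\infty\frac{S(t)}{t^{s+1}}\,dt\Big|\asymp\Big|\sum_n\frac{f_2(n)}{n^s}\Big|\asymp\frac1a\exp\Big(\sum_{y<p\le e^{8/\eps}}\frac{\Ree(\varrho p^{-i\nu})-1}p\Big)\asymp\frac{U^{\theta-1}}a.
\]
Replacing $x$ by any $t\ge\sqrt x$ does not change $U=1/(\eps L)$. Hence \eqref{eq:upper} and \eqref{eq:R} give $S(t)/t\ll U^{\theta-1}+B(U)/u$ for such $t$, and we obtain
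\[
\frac{U^{\theta-1}}a\ll I(f_2)+\frac{e^{-C/2}}a\Big(U^{\theta-1}+\frac{B(U)}u\Big),
\]
with an implied constant independent of $C$. Fixing $C$ large and dividing by $L$, we get $\eta U^\theta\ll I(f_2)/L+B(U)$. This is $\ll u\fM$ by \eqref{eq:perturb} and \eqref{eq:first}.

We have shown that $\cR/u\ll\fM$. Theorem \ref{thm:main} and Lemma \ref{lem:smooth}, applied to $f_1$, give $\kappa u^{\Ree\varrho-1}\ll\fM+e^{-cu}+\cR/u$ for large $u$, and the proof is complete.

\section{The sum of divisors to large odd moduli: Proof of Theorem \ref{thm:sigma}}
We write $\alpha=\alpha(q)$ and $N=N(x;q)$, and note that $\alpha\gg1/\log_2(3q)$. The principal character mod $q$ is $\chi_0$, and $\cond(\chi)$ is the conductor of $\chi$.

\subsection{Averages over primes}
We use Page's theorem \cite[\S11.3]{MV}: for $v\in U_q$ and $q\le\exp(c_4\sqrt{\log Y})$,
\[
\pi(Y;q,v)=\frac{\operatorname{li}(Y)-\chi_1(v)\operatorname{li}(Y^\beta)}{\phi(q)}+O\big(Ye^{-c_4\sqrt{\log Y}}\big).
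\]
Here $\chi_1$ is the possible exceptional quadratic character and $\beta$ is its zero. The conductor $d$ of $\chi_1$ is odd and squarefree, and $1-\beta\gg d^{-1/48}$ by Siegel's theorem. If there is no such character, or if $d$ is bounded, the error term absorbs the exceptional term; we then put $\chi_1=0$ and ignore all statements about $d$ and $\beta$. We may therefore assume that
\begin{equation}\label{eq:d}
\omega_d\coloneqq\prod_{\ell\mid d}\frac{\sqrt\ell}{\ell-2}\le\frac1{20},
\end{equation}
since $\omega_d\ll d^{-1/3}$. For each $\chi$ mod $q$, define
\[
\rho_\chi\coloneqq\frac1{\phi(q)}\sum_{v\in U_q}\chi(v+1),\qquad\rho_\chi'\coloneqq\frac1{\phi(q)}\sum_{v\in U_q}\chi(v+1)\chi_1(v),
\]
and put $h_\chi(p)\coloneqq\rho_\chi-\rho_\chi'p^{\beta-1}$ and $r_\chi\coloneqq|\rho_\chi|+|\rho_\chi'|$. With suitable absolute constants $c_5,C_1>0$, Page's theorem and the prime number theorem give
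\begin{equation}\label{eq:page}
\sum_{p\le Y}(\chi(p+1)-h_\chi(p))\ll Ye^{-c_5\sqrt{\log Y}}\qquad\big(Y\ge y_0\coloneqq\exp(C_1(\log q)^2)\big).
\end{equation}

\begin{lem}\label{lem:rho}
We have $\rho_\chi=\mu(\cond(\chi))\,\alpha/\prod_{\ell\mid\cond(\chi)}(\ell-2)$ and $|\rho_\chi'|\le\alpha\omega_d$. In particular, $r_\chi\le\alpha/4$ when $\cond(\chi)\nmid15$. Moreover, $\sum_\chi r_\chi^2\ll\alpha$ and $\sum_\chi r_\chi^3\ll\alpha^3$.
\end{lem}
\begin{proof}
Both $\rho_\chi/\alpha$ and $\rho_\chi'/\alpha$ factor over the prime powers $\ell^e\parallel q$. If $\ell^2\mid\cond(\chi)$, the local factor vanishes, as we see by summing over each class mod $\ell$. Otherwise the $\ell$-part of $\chi$ is a character $\chi_\ell$ mod $\ell$. The local factor of $\rho_\chi/\alpha$ is then $1$ or $-1/(\ell-2)$, according as $\chi_\ell$ is principal or not. The same holds for $\rho_\chi'/\alpha$ if $\ell\nmid d$. If $\ell\mid d$, its local factor is $(\ell-2)^{-1}\sum_{v\bmod\ell}\chi_\ell(v+1)(\frac v\ell)$, and this Jacobi sum has modulus at most $\sqrt\ell$. This proves the first two assertions, and the third follows from \eqref{eq:d}. By orthogonality, $\sum_\chi|\rho_\chi|^2$ and $\sum_\chi|\rho_\chi'|^2$ are at most $\alpha$. Finally,
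\[
\sum_\chi r_\chi^3\ll\alpha^3\prod_{\ell\mid q}\Big(1+\frac1{(\ell-2)^2}\Big)\cdot\Big(1+\prod_{\ell\mid d}\frac{(\ell-1)\ell^{3/2}}{(\ell-2)^3}\Big)\ll\alpha^3.\qedhere
\]
\end{proof}

Since $|\rho_\chi'|\sum_pp^{\beta-2}\ll d^{-1/3}\log(2/(1-\beta))\ll1$, partial summation in \eqref{eq:page} gives
\begin{equation}\label{eq:mertens}
\sum_{Y<p\le Z}\frac{\chi(p+1)}p=\rho_\chi\log\frac{\log Z}{\log Y}+O(1)\qquad(y_0\le Y\le Z).
\end{equation}
From now on, $y\coloneqq\exp(C_2(\log(q\log x))^2)$, where $C_2\ge C_1$ is so large that the right side of \eqref{eq:page} is at most $Y(q\log x)^{-10}$ for $Y\ge y$. We put
\[
u\coloneqq\frac{\log x}{\log y},\qquad\lambda\coloneqq\sum_{y<p\le x}\frac1p,\qquad\cN\coloneqq\frac x{\log x}\exp\Big(\sum_{p\le y}\frac{\chi_0(p+1)}p\Big).
\]
Thus $u\gg(\log_2x)^2$ and $\lambda=\log u+O(1)$. Also $u\asymp\cL$ if $q\ge\log x$.

\subsection{Characters of conductor dividing $15$}
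\begin{lem}\label{lem:small}
We have $N\asymp\alpha u^\alpha\cN$. If $\cond(\chi)\in\{3,5,15\}$, then $\sum_{n\le x}\chi(\sigma(n))\ll N\cL^{-2\alpha/3}$. If $q$ is fixed and $\cond(\chi)=15$, this sum has modulus $\asymp_qN(\log x)^{-2\alpha/3}$.
\end{lem}
\begin{proof}
Let $\cond(\chi)\mid15$. We apply Theorem \ref{thm:main} to $f=\chi\circ\sigma$, with $\varrho=\rho_\chi$, with $\eps=(\log x)^{-3}$, and with $y_1\coloneqq\max\{y,\exp(\sqrt{\log x})\}$ in place of $y$. Admissibility follows from \eqref{eq:page} and the bound $d^{-1/3}y_1^{\beta-1}\ll(\log x)^{-4}$. This bound is clear if $d\ge(\log x)^{12}$, and follows from Siegel's theorem otherwise. By \eqref{eq:mertens}, the main term has modulus
\begin{equation}\label{eq:mainterm}
\ll\frac{\alpha x}{\log x}\exp\Big(\Ree\sum_{p\le x}\frac{\chi(p+1)}p\Big).
\end{equation}
For $\cond(\chi)\in\{1,15\}$ this is its exact order. Indeed, we then have $\kappa\asymp\alpha$, and every factor $\sum_kf(p^k)p^{-k}$ has modulus at least $1/2$. (For $p=2$ and conductor $15$, note that $f(2)=\chi(3)=0$.) For $\chi=\chi_0$, the expression \eqref{eq:mainterm} is $\asymp\alpha u^\alpha\cN$.

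Put $u_1\coloneqq\log x/\log y_1=\min\{u,\sqrt{\log x}\}$. We have $e^{-cu_1}+\cR\ll1/\log x$. So by \eqref{eq:mertens} and Lemma \ref{lem:smooth}, the error term and the $y_1$-smooth $n$ together contribute
\begin{equation}\label{eq:errterm}
\ll\alpha u^\alpha\cN\Big(u_1^{\rho_\chi-\alpha-1}+\frac{\log_2x}{\log x}\Big).
\end{equation}
This proves the first assertion. For conductors $3$, $5$ and $15$, the values of $\rho_\chi$ are $-\alpha$, $-\alpha/3$ and $\alpha/3$. Since $\Ree\chi\le\chi_0$, the ratio of \eqref{eq:mainterm} to $N$ is
\[
\ll\exp\Big(-\sum_{y_0<p\le x}\frac{\chi_0(p+1)-\Ree\chi(p+1)}p\Big)\ll\cL^{-2\alpha/3}.
\]
The same bound holds for the ratio of \eqref{eq:errterm} to $N$, because either $u_1=\sqrt{\log x}$ or $u_1=u\asymp\cL$. For fixed $q$ and conductor $15$, the first ratio is $\asymp_q(\log x)^{-2\alpha/3}$, while the second is $\ll(\log x)^{-1/2-\alpha/3}$, which is smaller.
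\end{proof}

For $\chi\ne\chi_0$ we have $|\sum_{n\le x}\chi(\sigma(n))|\le N\Delta(x;q)$. The lemma therefore gives the lower bound in Theorem \ref{thm:sigma}.

\subsection{Completion of the proof}
Let $j(n)$ be the number of prime factors of $n$ exceeding $y$, counted with multiplicity. Let $N_j(a)$ and $S_j(\chi)$ be the contributions of the $n$ with $j(n)=j$ to $N(x;q,a)$ and to $\sum_{n\le x}\chi(\sigma(n))$. By Lemma \ref{lem:smooth},
\begin{equation}\label{eq:msum}
\sum_{\substack{m\le x/2\\P^+(m)\le y}}\frac{\chi_0(\sigma(m))\,x}{m\log(x/m)}\ll\cN,
\end{equation}
since the $m>\sqrt x$ contribute $\ll\cN e^{-u/8}\log x$.

First consider $j(n)\le1$, and put $z\coloneqq\exp(\sqrt{\log x})\ge q^2$. By Lemma \ref{lem:smooth}, the number of $n\le x$ that are $z$-smooth, or divisible by $p^2$ for some $p>z$, is $\ll xz^{-1/4}\ll\cN/q$. Any other $n$ is $mp$ with $m$ being $y$-smooth, $p>z$ and $p\nmid m$. Given $m$, the congruence $\sigma(n)\equiv a$ confines $p$ to one class mod $q$. By Brun--Titchmarsh and \eqref{eq:msum},
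\begin{equation}\label{eq:j01}
\phi(q)(N_0(a)+N_1(a))\ll\cN\qquad(a\in U_q).
\end{equation}

For $j\ge2$, define
\[
M_j(\chi)\coloneqq\frac1{j!}\sum_{P^+(m)\le y}\chi(\sigma(m))\sum_{\substack{p_1,\dots,p_j>y\\p_1\cdots p_j\le x/m}}h_\chi(p_1)\cdots h_\chi(p_j).
\]
With $\chi(p_i+1)$ in place of each $h_\chi(p_i)$, this would equal $S_j(\chi)$ apart from the terms with a repeated $p_i$, which contribute $O(x/y)$ over all $j$ together. We exchange the $j$ factors one at a time. By \eqref{eq:page}, each exchange costs $\ll x(q\log x)^{-10}(\log y)(2\lambda)^{j-1}/j!$. Thus
\begin{equation}\label{eq:swap}
\sum_\chi\sum_{j\ge2}|S_j(\chi)-M_j(\chi)|\ll\frac x{\log x}\le\cN.
\end{equation}
For $X\le x$, Chebyshev's bound shows that the sum of $\log(p_1\cdots p_j)$ over the tuples with $p_i>y$ and $p_1\cdots p_j\le X$ is $\ll j\lambda^{j-1}X$. By partial summation, there are $\ll j\lambda^{j-1}X/\log X$ such tuples. Hence \eqref{eq:msum} gives $M_j(\chi)\ll\cN r_\chi^j\lambda^{j-1}/(j-1)!$. From Lemma \ref{lem:rho} and \eqref{eq:swap} we deduce that
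\begin{gather*}
\phi(q)N_2(a)\le\sum_\chi|S_2(\chi)|\ll\cN(1+\alpha\lambda),\qquad S_2(\chi_0)\ll\cN(1+\alpha^2\lambda),\\
\sum_{\cond(\chi)\nmid15}\ \sum_{j\ge3}|S_j(\chi)|\ll\cN\big(1+\alpha^3\lambda^2e^{\alpha\lambda/4}\big).
\end{gather*}

We now expand $\phi(q)\sum_{j\ge3}N_j(a)$ in characters. For the at most eight characters with $\cond(\chi)\mid15$, we restore the terms with $j\le2$ and apply Lemma \ref{lem:small}. By \eqref{eq:j01} and the bound for $S_2(\chi_0)$, restoring them costs $O(\cN(1+\alpha^2\lambda))$. Dividing by $N\asymp\alpha e^{\alpha\lambda}\cN$, we arrive at
\begin{equation}\label{eq:final}
\frac{\phi(q)N(x;q,a)}N-1=\frac{\phi(q)N_2(a)}N+O\big(\cL^{-2\alpha/3}+u^{-7\alpha/10}+\alpha^{-1}u^{-\alpha}\big).
\end{equation}
Both $\lambda$ and $1/\alpha$ are $O(\log_2x)$, so the bound for $N_2(a)$ yields
\[
\Delta(x;q)\ll\cL^{-2\alpha/3}+u^{-7\alpha/10}+u^{-\alpha}\log_2x.
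\]
If $q\ge\log x$, then $u\asymp\cL$ and we are done. If $q<\log x$, then $u=\cL^{1+o(1)}$ and $\alpha\gg1/\log_3x$. In this case $\log_2x=\cL^{o(\alpha)}$, and the first term dominates. This completes the proof of Theorem \ref{thm:sigma}.

\begin{rmk}
The first term of Theorem \ref{thm:sigma} dominates for the same reason whenever $q\le(\log x)^K$. Since $N\ll x(\log q)^2\cL^\alpha/\log x$ by \eqref{eq:mertens}, the left side of \eqref{eq:oldsigma} is then $\ll_Kx(\log q)^2(\log x)^{-1+\alpha/3}$, as stated in the introduction.
\end{rmk}

\section{The exact range of uniformity: Proof of Theorem \ref{thm:range}}
Let $q_Q=\prod_{2<\ell\le Y}\ell$, with $Y$ prime, be the largest product of this form not exceeding $Q$. No odd $q\le Q$ has more distinct prime factors than $q_Q$, so $\alpha(q)\ge\alpha(q_Q)$. Chebyshev's bounds give $\log Y=\log_2Q+O(1)$, and then Mertens' theorem gives $\alpha(q_Q)=c_*/\log_2Q+O((\log_2Q)^{-2})$. Consequently,
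\begin{equation}\label{eq:xi}
\alpha(q_Q)\log_2x=\log_3x+\xi+O(1)\qquad\text{if }\log_2Q\ge\sqrt{\log_2x}.
\end{equation}

Suppose that $\xi\to\infty$. This remains true if $Q$ is enlarged, where necessary, to satisfy the condition in \eqref{eq:xi}. We have $\log_2Q\le\log_2x/\log_3x$ for large $x$, so Theorem \ref{thm:sigma} applies to all odd $3\le q\le Q$. For these $q$,
\[
\alpha(q)\log\cL\ge\alpha(q_Q)(\log_2x-2\log_2Q)=\log_3x+\xi+O(1).
\]
Hence $\Delta(x;q)\ll(\log_2x)^{-2/3}+e^{-\xi}$, which tends to $0$.

\subsection{Optimality of the range}
Suppose now that $\xi\le C$ for some constant $C>0$ and arbitrarily large $x$. We restrict to such $x$ and let implied constants depend on $C$. By decreasing $Q$, we may assume that $\xi=C$. We take $q=q_Q$, keep the notation of Section 5, and show that $\Delta(x;q)\gg1$. By \eqref{eq:xi},
\[
\frac1\alpha\asymp\log Y\asymp\log_2y\asymp\frac{\log_2x}{\log_3x},\qquad u^\alpha\asymp\cL^\alpha\asymp\lambda\asymp\log_2x.
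\]
The $O$-term in \eqref{eq:final} thus tends to $0$, and it suffices to prove that $\phi(q)N_2(1)\gg N$.

By the upper bound sieve, the number of $p\le t$ with $(p+1,q)=1$ is $\ll t/(\log t\cdot\log\min\{t,Y\})$. Hence $\sum_{p\le y}\chi_0(p+1)/p\ll1+\log_2y/\log Y\ll1$, and Lemma \ref{lem:small} gives
\begin{equation}\label{eq:Nsize}
N\asymp\alpha\lambda\frac x{\log x}.
\end{equation}
In $N_2(1)$ we keep only the products of two primes exceeding $y$. Orthogonality and the argument for \eqref{eq:swap}, restricted to $m=1$, show that
\[
\phi(q)N_2(1)\ge\frac12\sum_{\substack{p_1,p_2>y\\p_1p_2\le x}}\sum_\chi h_\chi(p_1)h_\chi(p_2)+O\Big(\frac x{\log x}\Big).
\]
By orthogonality again, the inner sum equals
\[
\frac1{\phi(q)}\sum_{\substack{v_1,v_2\in U_q\\(v_1+1)(v_2+1)\equiv1\ (\mathrm{mod}\ q)}}\big(1-\chi_1(v_1)p_1^{\beta-1}\big)\big(1-\chi_1(v_2)p_2^{\beta-1}\big).
\]
The pairs here are $(w-1,w^{-1}-1)$ with $w,w-1\in U_q$, and there are $\alpha\phi(q)$ of them. For such a pair, $\chi_1(v_1v_2)=\chi_1(-w)$. For each $\ell\mid d$, the Legendre symbols of $w-1$, of $w^{-1}-1$ and of $-w$ each sum to $\pm1$ over $w\not\equiv0,1\pmod\ell$. So each of the three sums involving $\chi_1$ has modulus at most $\alpha\phi(q)/\prod_{\ell\mid d}(\ell-2)$, which is at most $\alpha\phi(q)/20$ by \eqref{eq:d}. The inner sum is therefore at least $\alpha/2$.

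There are $\gg\lambda x/\log x$ pairs $(p_1,p_2)$, and $\alpha\lambda\asymp\log_3x\to\infty$. By \eqref{eq:Nsize}, we conclude that $\phi(q)N_2(1)\gg\alpha\lambda x/\log x\gg N$. This completes the proof of Theorem \ref{thm:range}.

\end{document}
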